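# Which winding numbers carry a minimising Néel wall? A proof of the Ignat–Moser conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional Néel wall energy in a transverse field $h=\cos\alpha\in[0,1)$. For every $h$ and every integer $\ell\ge1$, we prove that there is no minimiser of winding number $\ell$ or $\ell+\alpha/\pi$. For $\ell\ge 2$, a minimiser of winding number $\ell-\alpha/\pi$ exists exactly when $\ell$ is at least a threshold $\ell_*(h)$. This threshold is infinite for small $h$ and equals $2$ for $h$ near $1$. These results settle the two remaining conjectures of Ignat and Moser, and make their existence theorem uniform in the winding number.

## 1. Introduction

Let $h=\cos\alpha\in[0,1)$ with $\alpha\in(0,\pi/2]$. For $m=(\cos\phi,\sin\phi)\in H^1_{\rm loc}(\mathbb R;\mathbb S^1)$, set

$$
E_h(m)=\frac12\int_{\mathbb R}\big(|m'|^2+(m_1-h)^2\big)\,dx+\frac12[m_1-h]^2,\qquad
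[f]^2=\frac1{2\pi}\iint\frac{(f(x)-f(y))^2}{(x-y)^2}\,dx\,dy .
$$

A map of finite energy has winding number $(\phi(\infty)-\phi(-\infty))/2\pi\in\mathbb Z+\{0,\pm\alpha/\pi\}$. Let $\mathcal E_h(d)$ be the infimum of $E_h$ among maps of winding number $d$. We ask when it is attained. It suffices to consider $d>0$.

### Previous results

The infima $\mathcal E_h(\alpha/\pi)$ and $\mathcal E_h(1-\alpha/\pi)$ are attained [Me, CM, IM17]. Ignat and Moser [IM17] proved that $\mathcal E_h(1)$ is not attained. They also proved the following.

**Theorem IM** [IM17]. *There is $H\in(0,1)$ such that $\mathcal E_h(2-\alpha/\pi)$ is attained for all $h\in[H,1)$.*

They made three conjectures.

1. For all $h\in[0,1)$ and $\ell\ge1$, neither $\mathcal E_h(\ell)$ nor $\mathcal E_h(\ell+\alpha/\pi)$ is attained.
2. For each $\ell\geq1$, $\mathcal E_h(\ell-\alpha/\pi)$ is attained if $h$ is close enough to $1$.
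3. For each $\ell\ge2$, $\mathcal E_h(\ell-\alpha/\pi)$ is not attained if $h$ is small enough.

The best previous results that I know of are in [IM19]. That paper proves Conjecture 2, and proves Conjecture 1 for $h$ close to $1$. In both cases the range of $h$ depends on $\ell$. The rest of Conjecture 1, and Conjecture 3, are left open there. The paper [IM20] treats related questions for a renormalised energy, obtained in a singular limit. For $h\ge1$, every integer winding number has a minimiser [IM17, IM19].

### New results

**Theorem 1.** *Let $h\in[0,1)$ and let $\ell\ge1$ be an integer. Neither $\mathcal E_h(\ell)$ nor $\mathcal E_h(\ell+\alpha/\pi)$ is attained, and*

$$
\mathcal E_h(\ell)=\mathcal E_h(\ell-\tfrac\alpha\pi)+\mathcal E_h(\tfrac\alpha\pi),\qquad
\mathcal E_h(\ell+\tfrac\alpha\pi)=\mathcal E_h(\ell-\tfrac\alpha\pi)+2\mathcal E_h(\tfrac\alpha\pi).
$$

**Theorem 2.** *For each $h\in[0,1)$ there is $\ell_*(h)\in\{2,3,\dots\}\cup\{\infty\}$ with the following properties.*

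*(a) For $\ell\ge2$, $\mathcal E_h(\ell-\alpha/\pi)$ is attained if and only if $\ell\ge\ell_*(h)$. For $1\le\ell<\ell_*(h)$,*

$$
\mathcal E_h(\ell-\tfrac\alpha\pi)=\ell\,\mathcal E_h(1-\tfrac\alpha\pi)+(\ell-1)\,\mathcal E_h(\tfrac\alpha\pi).
$$

*(b) $\ell_*(h)=2$ for $h\in[H,1)$. On this one interval, minimisers therefore exist for all $\ell$.*

*(c) There is $K>0$ such that $\ell_*(h)=\infty$ for $h\in[0,K]$.*

Theorem 1 proves Conjecture 1. Theorem 2 proves Conjectures 2 and 3 with constants independent of $\ell$. Proposition 15 characterises the finiteness of $\ell_*(h)$ by a periodic problem. We do not compute $\ell_*(h)$ for $K<h<H$.

We also obtain the structure theorem of [IM19] without its assumption that $h$ is close to $1$.

**Theorem 3.** *Let $0<h<1$ and let $m$ be a minimiser of winding number $\ell-\alpha/\pi$. There are points*

$$-\infty=z_0<a_1<z_1<\dots<a_{2\ell-1}<z_{2\ell-1}=\infty$$

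*such that $m_1(a_j)=(-1)^j$ and $(-1)^j(m_1-h)\ge0$ on $(z_{j-1},z_j)$.*

### Method

We exchange two minimisers on nodal domains of the difference of their harmonic extensions. Comparison with the constant state excludes integer winding numbers. Comparison with translates of a single wall bounds $\int(m_1-h)$, which is minus the derivative of the minimal energy in $h$. The resulting differential inequality excludes $\ell+\alpha/\pi$.

The exchange is in the spirit of Courant's nodal domain theorem and the crossing lemma of Aubry–Mather theory. For earlier use of planar nodal domains in one-dimensional nonlocal problems, see [FL]. Our reflection arguments extend the symmetry lemma of [IM17] and are a form of reflection positivity, as in [GLL]. Convexity in $m_1$ was used in [IM16]. Lemmas 4, 5 and 7 are essentially known [CM, IM17], and we prove them in the form needed here.

## 2. Words and their energies

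In Sections 2–5 we allow $h=\cos\alpha\in(-1,1)$, with $\alpha\in(0,\pi)$.

A *profile* is a function $f\in H^1(\mathbb R)$ such that $u=f+h$ has values in $[-1,1]$ and $\theta=\arccos u$ has weak derivative in $L^2$. Its energy is

$$
E(f)=E_h(f)=\frac12\int(\theta'^2+f^2)+\frac12[f]^2 .
$$

This equals $E_h(m)$ when $f=m_1-h$. It is invariant under translation, reflection, and the symmetry $(f,h)\mapsto(-f,-h)$.

Write $\Lambda=(-d^2/dx^2)^{1/2}$, so that $[f]^2=\int f\Lambda f$. Let $\langle\cdot,\cdot\rangle$ be the corresponding bilinear form. We use three standard facts.

**Convexity.** We have

$$\int\theta'^2=\sup_{0<\lambda<1}\int\frac{\lambda^2u'^2}{1-\lambda^2u^2},$$

and the integrands on the right are convex in $(u,u')$. So the energy is jointly convex in $(u,h)$ and weakly lower semicontinuous in $H^1$.

**Dirichlet's principle.** Let $\mathbb H$ be the closed upper half-plane. Every bounded continuous extension $v$ of $f$ to $\mathbb H$ with $\nabla v\in L^2$ satisfies $\int_{\mathbb H}|\nabla v|^2\ge[f]^2$. Equality holds exactly for the harmonic extension.

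**Disjoint supports.** If $f_1f_2\equiv0$, then

$$
\langle f_1,f_2\rangle=-\frac1\pi\iint\frac{f_1(x)f_2(y)}{(x-y)^2}\,dx\,dy. \tag{1}
$$

If the supports are at distance $R>0$, this has modulus at most $\|f_1\|_2\|f_2\|_2/R$.

A *word* $W=(\epsilon_1,\dots,\epsilon_N)$ is a nonempty alternating sequence of signs $\pm1$. Let $\mathcal C(W)$ be the set of profiles for which there are *marks* $a_1<\dots<a_N$ with $u(a_j)=\epsilon_j$. Put

$$\mathcal E(W)=\mathcal E_h(W)=\inf_{\mathcal C(W)}E.$$

For words of length $2n-1$, we denote this infimum by $S_n(h)$ if both ends are positive, and by $B_n(h)$ if both ends are negative. Thus $B_n(h)=S_n(-h)$. The two words of length $2n$ are reflections of each other and have the same infimum $I_n(h)$.

For $h\in[0,1)$,

$$
\mathcal E_h(n-1+\tfrac\alpha\pi)=S_n,\qquad \mathcal E_h(n-\tfrac\alpha\pi)=B_n,\qquad \mathcal E_h(n)=I_n, \tag{2}
$$

and in each identity one side is attained exactly when the other is. Indeed, a map with the given winding number has the required marks by the intermediate value theorem. Conversely, given a marked profile, put $m_2=\sin\theta$ on the intervals that immediately follow a positive mark or precede a negative mark. Put $m_2=-\sin\theta$ on the others. Then $m=(u,m_2)$ has the required winding number. At $h=0$, the two odd words of a given length describe the same winding number, and $S_n=B_n$.

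From now on, $\phi$ denotes a lifting of the map $m$ just constructed.

**Lemma 4 (splitting).** *If the word $W$ is a concatenation $W'W''$, then $\mathcal E(W)\le\mathcal E(W')+\mathcal E(W'')$. If $\mathcal E(W)$ is not attained, equality holds for some such splitting. In particular, $S_1$ and $B_1$ are attained.*

*Proof.* Let $f_k$ have bounded energy, and let $J_k$ be intervals of length at least $2$ with $\|f_k\|_{H^1(J_k)}\to0$. Multiply $f_k$ by $(1-\operatorname{dist}(x,\mathbb R\setminus J_k))_+$. This changes $f_k$ by $o(1)$ in $H^1$. Since $u_k\to h\in(-1,1)$ uniformly on $J_k$, it changes the energy by $o(1)$ and, for large $k$, affects no marks.

It follows that compactly supported profiles suffice to compute $\mathcal E$. Placing two of them far apart and using (1) proves the inequality.

Now take a minimising sequence for $W$ with first mark $0$. If the marks stay bounded along a subsequence, weak compactness and lower semicontinuity give a minimiser. Otherwise, along a subsequence, the gap between two fixed consecutive marks tends to infinity. By the pigeonhole principle, this gap contains intervals $J_k$ as above with $|J_k|\to\infty$. Cutting there and using (1) gives $\mathcal E(W)\ge\mathcal E(W')+\mathcal E(W'')$. ∎

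**Lemma 5.** *Let $f$ be a minimiser for a word. Then $f,\phi'\in H^k$ for all $k$, and*

$$
\phi''=-\rho\sin\phi,\quad\text{where }\rho=f+\Lambda f, \tag{3}
$$

$$
\int\phi'^2=\int f^2. \tag{4}
$$

*The marks are the only points where $|u|=1$, and $\phi'\neq0$ at each mark.*

*Proof.* Compactly supported variations of $\phi$ remain in $\mathcal C(W)$, which gives (3). Regularity follows by iteration from (3) and $f'=-\phi'\sin\phi$. Dilations preserve $\mathcal C(W)$ and $[f]$, which gives (4).

If $\sin\phi$ and $\phi'$ vanished at the same point, uniqueness for the ODE (3), with $\rho$ regarded as given, would make $\phi$ constant. So $\sin\phi$ changes sign at each of its zeros. By construction, it changes sign only at the marks. ∎

We call the marks of a minimiser its *walls*. A wall is positive or negative according to the value of $u$. A *descending interval* is a component of $\{\sin\phi>0\}$. Its left endpoint, if finite, is a positive wall. Its right endpoint, if finite, is a negative wall.

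**Lemma 6 (concavity).** *Let $T$ stand for $S$ or $B$, and let $n\ge2$. Then $T_{n-1}+T_{n+1}\le2T_n$. The inequality is strict if $T_n$ is attained.*

*Proof.* Let $f$ be admissible for $T_n$, with harmonic extension $v$. Cut $\mathbb H$ along the vertical line through $a_{n-1}$, and extend each half of $v$ by even reflection. The resulting boundary values $f^l$ and $f^r$ are admissible for $T_{n-1}$ and $T_{n+1}$. Dirichlet's principle gives

$$E(f^l)+E(f^r)\le2E(f).$$

If equality holds, the reflected functions are harmonic, so they equal $v$ by unique continuation. Then $f$ is even about $a_{n-1}$. This is impossible for a minimiser, which has exactly $n-2$ walls on the left of $a_{n-1}$ and $n$ on the right. ∎

If $W$ has $n_+$ positive and $n_-$ negative letters, define its *binding energy* by

$$\Delta(W)=\mathcal E(W)-n_+S_1-n_-B_1\le0.$$

Write $\sigma_n$ and $\beta_n$ for the binding energies corresponding to $S_n$ and $B_n$. Then $\sigma_1=\beta_1=0$. Lemma 4 gives

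$$
\sigma_{n+1}\le\beta_n,\qquad \beta_{j+k}\le\beta_j+\beta_k. \tag{5}
$$

Both sequences are concave by Lemma 6. So for $n\ge2$ and $1\le k\le n$,

$$
\sigma_k\ge\frac{k-1}{n-1}\,\sigma_n,\qquad \beta_k\ge\frac{k-1}{n-1}\,\beta_n. \tag{6}
$$

**Lemma 7 (the single wall).** *$S_1$ has a minimiser $g=\cos\psi-h$, where $\psi:\mathbb R\to(-\alpha,\alpha)$ is odd and onto, with $\psi'>0$. In particular, $g>0$, and $g'<0$ on $(0,\infty)$.*

*Proof.* Replace a minimiser by its positive part, and then by its symmetric decreasing rearrangement. Neither step increases the energy. For the second step, apply the rearrangement inequalities for the $\dot H^1$ and $\dot H^{1/2}$ seminorms [LL, Lemma 7.17] to $\alpha-\theta$ and to $f$, respectively.

We obtain a minimiser $g$ with odd nondecreasing phase $\psi$, and $\psi'(0)>0$ by Lemma 5. Suppose that $\psi'(x_0)=0$ for some $x_0>0$. Then $\psi''(x_0)=0$ and $\psi'''(x_0)\ge0$. But differentiating (3) gives

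$$
\psi'''(x_0)=-\frac{\sin\psi(x_0)}\pi\int_0^\infty|g'(y)|\Big(\frac1{(x_0-y)^2}-\frac1{(x_0+y)^2}\Big)dy<0 ,
$$

a contradiction. ∎

## 3. Exchanging minimisers on nodal domains

Let $f$ be a minimiser for a word $W$, with walls $a_1<\dots<a_N$. Let $f_0$ be either zero or a minimiser for some word, at the same $h$. Let $w$ be the harmonic extension of $f-f_0$. It is Lipschitz on $\mathbb H$ and tends to zero at infinity.

A *nodal domain* is a component of $\{w\ne0\}$ in the closed half-plane $\mathbb H$. By the maximum principle, every nodal domain meets $\mathbb R$. We call its intersection with $\mathbb R$ a *class*, and write $x\sim y$ for points in the same class. Each class is open in $\mathbb R$, and is positive or negative according to the sign of $w$.

Two paths in $\mathbb H$ with interlacing endpoints on $\mathbb R$ must meet. Hence classes do not cross:

$$
x_1<x_2<x_3<x_4,\quad x_1\sim x_3,\quad x_2\sim x_4\quad\Longrightarrow\quad x_1\sim x_2. \tag{7}
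$$

Call a set *saturated* if it contains every class that it meets. The *hull* of a class $D$ is the interval $(\inf D,\sup D)$. By (7), the hull is saturated. So is every maximal open subinterval of the hull that is disjoint from $D$.

**Lemma 8 (exchange).** *Let $U$ be a union of some, but not all, of the classes, with $U\neq\emptyset$. Define $(\tilde f,\tilde f_0)=(f_0,f)$ on $U$ and $(\tilde f,\tilde f_0)=(f,f_0)$ elsewhere. These are profiles, and*

$$
E(\tilde f)+E(\tilde f_0)<E(f)+E(f_0).
$$

*Consequently, if there are at least two classes, every class contains a wall of $f$ or of $f_0$.*

*Proof.* Let $\Omega$ be the corresponding union of nodal domains. A segment from $\Omega$ to its complement contains a zero of $w$. Thus $w1_\Omega$ is Lipschitz, with gradient $1_\Omega\nabla w$ almost everywhere. The same reasoning applies on $\mathbb R$ to the difference of the two functions $\theta$. So $\tilde f,\tilde f_0$ are profiles, and the exchange preserves the sum of the local energies.

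Let $v,v_0$ be the harmonic extensions of $f,f_0$. Then $v-w1_\Omega$ and $v_0+w1_\Omega$ extend $\tilde f$ and $\tilde f_0$, and have the same total Dirichlet integral as $v$ and $v_0$. They are not harmonic, because $w1_\Omega$ vanishes on a nonempty open set but not identically. Dirichlet's principle gives the strict inequality.

Exchanging on a class without walls would leave both functions admissible for their original problems, contradicting minimality. ∎

**Proposition 9.** *If $\mathcal E(W)$ is attained by $f$, then $W$ has odd length, and $\epsilon_1f\ge0$ outside $[a_1,a_N]$.*

*Proof.* Take $f_0=0$, and let $a_k$ be the last wall equivalent to $a_1$. Let $U$ be the union of the classes of $a_1,\dots,a_k$. By (7), $U$ contains no other wall. If $k<N$, Lemma 8 gives

$$\mathcal E(\epsilon_1,\dots,\epsilon_k)+\mathcal E(\epsilon_{k+1},\dots,\epsilon_N)<\mathcal E(W),$$

contrary to Lemma 4. So $a_1\sim a_N$. These two walls have the same sign, and $N$ is odd.

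If $\epsilon_1f(x)<0$, the class of $x$ contains a wall of sign $-\epsilon_1$. That wall lies in $(a_1,a_N)$, so (7) forces $x\in(a_1,a_N)$. ∎

This already excludes minimisers of nonzero integer winding number. For odd words we need more information about the classes.

Assume that $w(a_j)$ has the sign $\epsilon_j$ for every $j$. A *run* is a nonempty set of consecutive walls of $f$. A run is *closed* if none of its walls is equivalent to a wall of $f$ outside it. The walls in a saturated interval, if there are any, form a closed run.

**Lemma 10.** *Let $x<y$ lie in the same descending interval of $f$, with $w(x)<0<w(y)$. Let $J$ be the hull of the class of $y$. Suppose that every class contained in $J$ contains a wall of $f$. Then $J$ contains a closed run that begins with a negative wall and ends with a positive wall.*

*Proof.* Suppose not. We first prove:

(∗) If a closed run in $J$ begins with a negative wall or ends with a positive wall, its first and last walls are equivalent.

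Cut the run after the last wall equivalent to its first wall, and repeat with the remainder. By (7), this divides it into closed runs, each having equivalent ends. The signs of these ends alternate from one piece to the next. If there were two or more pieces, the first two or the last two would together form a run of the excluded kind. This proves (∗).

Suppose that $x\notin J$. The walls in $J$ then lie to the right of $y$, and the first is negative. By (∗), the first and last of them, $a$ and $a'$, belong to one negative class. The class of $y$ contains a positive wall $a''\in J$. Then $y<a<a''<a'$, contradicting (7).

Suppose instead that $x\in J$. Let $J'\subset J$ be the maximal open interval containing $x$ and disjoint from the class of $y$. It is saturated, so it contains a negative wall $a''\sim x$. The walls in $J'$ lie to the left of $x$, and the last is positive. By (∗), the first and last of them, $a$ and $a'$, belong to one positive class. Then $a<a''<a'<x$, again contradicting (7). ∎

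**Proof of Theorem 3.** Take $f_0=0$. Suppose that $f(x)<0<f(y)$ for points $x<y$ in one descending interval. Lemmas 8 and 10 give a closed run of even length. Let $W'$ be its word, and let $W''$ be the word formed by the remaining walls.

Exchanging on the classes of this run gives $\mathcal E(W')+\mathcal E(W'')<\mathcal E(W)$. But $W$ is the concatenation of $W''$ with either $W'$ or its reversal. This contradicts Lemma 4.

So between a positive wall and the next negative wall, $f$ is first nonnegative and then nonpositive. Reflection treats the other bounded intervals, and Proposition 9 treats the unbounded ones. ∎

## 4. Dependence on the field

For $|t|<1$ and $a\in[-1,1]$, put

$$M_t(a)=\frac{a+t}{1+ta},\qquad q_t(a)=M_t'(a)=\frac{1-t^2}{(1+ta)^2}.$$

The substitution $(u,h)\mapsto(M_t(u),M_t(h))$ preserves marks. It multiplies the three quantities $\theta'(x)^2$, $f(x)^2$ and $(f(x)-f(y))^2$ respectively by

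$$
q_t(u(x)),\qquad q_t(u(x))\,q_t(h),\qquad q_t(u(x))\,q_t(u(y)). \tag{8}
$$

These factors are $1+O(t)$ uniformly. Hence $h\mapsto\mathcal E_h(W)$ is locally Lipschitz on $(-1,1)$.

**Lemma 11.** *If $f$ attains $\mathcal E_h(W)$, then $f\in L^1$ and*

$$
\mathcal E_{h+\tau}(W)\le\mathcal E_h(W)-\tau\int f+o(|\tau|)\qquad(\tau\to0).
$$

*In particular, $\partial_h\mathcal E_h(W)=-\int f$ if this derivative exists.*

*Proof.* Put $h_t=M_t(h)$ and $f_t=M_t(u)-h_t$. The curve $f_t$ is differentiable in $H^1$. At $t=0$ we have $\dot h=1-h^2$, $\dot f=h^2-u^2$ and $\dot q(u)=-2u$. Therefore

$$
\frac d{dt}\Big|_{t=0}E_{h_t}(f_t)=\int F,\qquad F=-u\phi'^2+(h^2-u^2)\rho\in L^1 .
$$

By (3), $f''=-u\phi'^2+(1-u^2)\rho$. Thus $F=f''-(1-h^2)(f+\Lambda f)$.

Take $\eta\in C_c^\infty(\mathbb R;[0,1])$ equal to $1$ near $0$, and let $\eta_R=\eta(\cdot/R)$. Both $\eta_R''$ and $\Lambda\eta_R$ tend to $0$ in $L^2$. Hence

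$$\int F=-(1-h^2)\lim_{R\to\infty}\int\eta_Rf .$$

By Proposition 9, $f$ has one sign outside a compact set. Fatou's lemma gives $f\in L^1$, and so $\int F=-\dot h\int f$. Using $f_t$ as a competitor at the field $h_t$ proves the lemma. ∎

**Lemma 12.** *The function $S_1$ is strictly convex and differentiable, with $S_1'(h)=-\int g$. Moreover, $S_1(h)\to0$ as $h\uparrow1$, and*

$$
(S_1+B_1)'(h)>0\qquad\text{for }0<h<1. \tag{9}
$$

*Proof.* Take single-wall minimisers at two different fields, both with their wall at $0$, and average the pairs $(u,h)$. The energy is jointly convex. The term $\int f^2$ makes the inequality strict, because the values $f(0)=1-h$ differ. So $S_1$ is strictly convex.

By Lemma 11, its only subgradient at $h$ is $-\int g$. Since $B_1(h)=S_1(-h)$, we obtain $(S_1+B_1)'(h)=S_1'(h)-S_1'(-h)$, which proves (9).

Finally, let $g^0$ be the single wall at field $0$. For $0<h<1$, the competitor $u=h+(1-h)g^0$ satisfies $1-u^2\ge(1-h)(1-(g^0)^2)$. It follows that $S_1(h)\le(1-h)S_1(0)$. ∎

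## 5. Comparison with a single wall

Let $g$ and $\psi$ be as in Lemma 7.

**Lemma 13.** *Let $T$ stand for $S$ or $B$. Let $f$ attain $T_n$, where $n\ge2$, and let $p$ be its number of positive walls. Assume that*

$$
T_n+S_1\le S_j+T_{n+1-j}\qquad\text{for }1\le j\le p. \tag{10}
$$

*If $T=S$, assume also that $\int f<\int g$. Then*

$$\int_{\{f>0\}}\phi'^2>\int_{\{f>0\}}f^2.$$

*Proof.* On $\{f>0\}$, define a smooth function $\xi$ by $\psi(\xi)\equiv\phi\pmod{2\pi}$. Then $f=g\circ\xi$ there. We claim that $\xi'\ge1$.

Suppose not. Then $x-\xi(x)$ has positive derivative on some interval. So we can choose $x_0$ with $\xi'(x_0)<1$ such that neither $x_0$ nor $c=x_0-\xi(x_0)$ is a wall of $f$. In particular, $\xi(x_0)\ne0$. Reflecting $f$ replaces $\xi(x)$ by $-\xi(-x)$, so we may assume $\xi(x_0)>0$. Then $c<x_0$, and $x_0$ lies in a descending interval.

Apply Section 3 with $f_0=g(\cdot-c)$. Since $c$ is not a wall of $f$, we have $w(c)<0$, and $w(a_j)$ has the sign $\epsilon_j$ for all $j$. By Lemma 8, every class contains $c$ or a wall of $f$. Let $Y$ be the union of the hulls of the positive classes.

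*Step 1: some negative class lies outside $Y$.* Since $Y$ is saturated, it suffices to find one point outside $Y$ where $w<0$.

If $T=B$, Proposition 9 gives $Y\subset(a_1,a_N)$, so $a_1$ is such a point.

If $T=S$, Poisson's formula gives

$$\pi t\,w(0,t)\longrightarrow\int f-\int g<0\qquad(t\to\infty).$$

So a negative nodal domain contains a vertical ray. Choose a point $x_*$ of its class, and join $x_*$ to infinity within this domain. Any path in $\mathbb H$ joining real points on opposite sides of $x_*$ must meet this path. Hence $x_*\notin Y$.

*Step 2: $c\notin Y$.* Suppose that $c\in Y$. Call a wall of $f$ *exposed* if it lies outside $Y$. Exposed walls are negative. If $T=B$, both $a_1$ and $a_N$ are exposed.

Let $Z$ be the component of $\mathbb R\setminus\{\text{exposed walls}\}$ containing $c$. The walls in $Z$ form a run that begins and ends with a positive wall. Its length is $2j-1$ for some $1\le j\le p$.

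Each hull of a positive class is either contained in $Z$ or disjoint from it. Thus $Y\cap Z$ is saturated. Let $U$ be the union of the classes in $Y\cap Z$. It contains $c$ and exactly those walls of $f$ that lie in $Z$. By Step 1, it omits at least one class.

Exchange on $U$. The profile $\tilde f_0$ receives the $2j-1$ walls in $Z$, so it is admissible for $S_j$. In $\tilde f$, these walls are replaced by the single positive mark $c$, so $\tilde f$ is admissible for $T_{n+1-j}$. Lemma 8 now contradicts (10).

*Step 3: proof of the claim.* Along the real axis,

$$w(x_0)=0,\qquad w'(x_0)=g'(\xi(x_0))\,(\xi'(x_0)-1)>0.$$

Choose $x<x_0<y$ close to $x_0$ with $w(x)<0<w(y)$. Let $J$ be the hull of the class of $y$. By Step 2, $J\subset(c,\infty)$, so every class in $J$ contains a wall of $f$.

Lemma 10 gives a closed run in $J$, of length $2i$, that begins with a negative wall and ends with a positive wall. Its first wall is not $a_1$: if $T=S$, then $a_1$ is positive, and if $T=B$, then $a_1\notin Y$. So a positive wall precedes the run, and $i+1\le p$.

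Exchange on the classes of this run. They lie in $J$ and therefore do not contain $c$. The profile $\tilde f_0$ has the positive mark $c$ followed by the run, so it is admissible for $S_{i+1}$. The profile $\tilde f$ keeps all the other walls, so it is admissible for $T_{n-i}$. Lemma 8 contradicts (10) with $j=i+1$. This proves $\xi'\ge1$.

*Step 4: integration.* Let $A$ be a component of $\{f>0\}$. Since $g\circ\xi=f$ tends to zero at both ends of $A$, the increasing map $\xi$ sends $A$ onto $\mathbb R$. Applying (4) to $g$, we get

$$
\int_A\phi'^2=\int_A\psi'(\xi)^2\xi'^2\ \ge\ \int_{\mathbb R}\psi'^2=\int_{\mathbb R}g^2=\int_Af^2\xi'\ \ge\ \int_Af^2 .
$$

Equality would force $\xi'\equiv1$ and hence $A=\mathbb R$. This is impossible because $f$ has a negative wall. Summing over the components proves the lemma. ∎

**Proposition 14.** *Let $n\ge2$.*

*(a) If $f$ attains $S_n$, and $\sigma_n\le\beta_j+\sigma_{n+1-j}$ for $2\le j\le n-1$, then $-\int f\le S_1'(h)$.*

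*(b) If $f$ attains $B_n$, and $\beta_n\le\sigma_j+\beta_{n+1-j}$ for $2\le j\le n-1$, then $-\int f\ge B_1'(h)$.*

*Proof.* Suppose that (a) fails. By Lemma 12, this means $\int f<\int g$. Inequality (6) gives (10) for $T=S$. So Lemma 13 applies to $f$.

At the field $-h$, the profile $-f$ attains $B_n(-h)$ and has $n-1$ positive walls. For this profile, (10) is trivial when $j=1$ and is the hypothesis of (a) when $j\geq2$. So Lemma 13 applies to $-f$ as well.

Adding the two conclusions gives $\int\phi'^2>\int f^2$, contrary to (4). This proves (a). The symmetry $(f,h)\mapsto(-f,-h)$ gives (b). ∎

## 6. Proof of Theorem 1 and Theorem 2(a), (b)

We prove by induction on $n\ge1$ that

$$
\sigma_{n+1}=\beta_n\quad\text{on }[0,1). \tag{11}
$$

Assume that $\sigma_{k+1}=\beta_k$ on $[0,1)$ for $1\le k<n$. For $n=1$ this assumption is empty.

**Step 1: infima that are not attained.** Fix $h\in[0,1)$. Let $W$ have exactly $n$ negative letters, and suppose that $\mathcal E(W)$ is not attained.

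Repeated use of Lemma 4 splits $W$ into at least two words whose infima are attained and add up to $\mathcal E(W)$. By Proposition 9, each piece has odd length. Each also has length less than $2n+1$. By the induction hypothesis, a piece with $k\ge1$ negative letters therefore has binding energy $\beta_k$. A piece with no negative letter has binding energy zero. Hence

$$\Delta(W)=\beta_{k_1}+\dots+\beta_{k_r},\qquad k_i\ge1,\quad k_1+\dots+k_r=n .$$

By (5), $\Delta(W)\ge\beta_n$. Splitting off the positive end letters of $W$, if there are any, gives the reverse inequality. Thus

$$
\mathcal E(W)\text{ not attained}\quad\Longrightarrow\quad\Delta(W)=\beta_n. \tag{12}
$$

If $W$ is the word of $B_n$, its first and last pieces both contain negative letters, so $r\ge2$. Then (6) gives $\beta_n\ge\frac{n-r}{n-1}\beta_n$. Since $\beta_n\le0$, we conclude that

$$
B_n\text{ not attained}\quad\Longrightarrow\quad\beta_n=0. \tag{13}
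$$

**Step 2: $B_n-B_1$ is nondecreasing on $[0,1)$.** We may assume $n\ge2$. The function is locally Lipschitz, so it suffices to consider a point $h\in(0,1)$ where $B_n$ is differentiable.

Suppose that $B_n(h)$ is attained. For $2\le j\le n-1$, the induction hypothesis and (5) give

$$\sigma_j+\beta_{n+1-j}=\beta_{j-1}+\beta_{n+1-j}\ge\beta_n.$$

Lemma 11 and Proposition 14(b) then give $B_n'(h)\ge B_1'(h)$.

Suppose that $B_n(h)$ is not attained. By (13), the nonpositive function $\beta_n$ has a maximum at $h$, so $\beta_n'(h)=0$. By (9),

$$(B_n-B_1)'(h)=(n-1)(S_1+B_1)'(h)>0.$$

**Step 3: $S_{n+1}$ is not attained for $0<h<1$.** Consider the continuous function

$$
\delta=\beta_n-\sigma_{n+1}=(B_n-B_1)+(S_1+B_1)-(S_{n+1}-S_1).
$$

By (5), $\delta\ge0$. Every competitor for $S_{n+1}$ is also a competitor for $B_n$, so $\delta\le2S_1$. By Lemma 12, $\delta(h)\to0$ as $h\uparrow1$.

Suppose that $S_{n+1}$ is attained at some $h\in(0,1)$. For $2\le j\le n$, the induction hypothesis and (5) give

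$$\beta_j+\sigma_{n+2-j}=\beta_j+\beta_{n+1-j}\ge\beta_n\geq\sigma_{n+1},$$

where the first inequality follows from (6). So Proposition 14(a) applies with $n+1$ in place of $n$. Together with Lemma 11, it shows that the upper right derivative of $S_{n+1}-S_1$ at $h$ is at most zero. By Step 2 and (9),

$$
\liminf_{\tau\downarrow0}\frac{\delta(h+\tau)-\delta(h)}\tau\ge(S_1+B_1)'(h)>0. \tag{14}
$$

It follows that $\delta$ has a positive maximum on $[h,1)$, at some point $h_1$. Since $\delta(h_1)>0$, (12) shows that $S_{n+1}$ is attained at $h_1$. Then (14) holds at $h_1$, which contradicts maximality.

So $S_{n+1}$ is not attained for any $h\in(0,1)$. By (12), $\delta=0$ there, and by continuity $\delta(0)=0$. This completes the induction. In particular, (11)–(13) hold for every $n$.

**Conclusion of Theorem 1.** At $h=0$ we have $\sigma_n=\beta_n$. By (11), all these numbers vanish. The strict inequality in Lemma 6 then shows that $S_n(0)$ is not attained for $n\ge2$.

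For all $h\in[0,1)$, Proposition 9 shows that $I_n$ is not attained, and (12) gives $I_n=B_n+S_1$. Identity (11) says that $S_{n+1}=B_n+2S_1$. By (2), Theorem 1 follows. ∎

**Proof of Theorem 2(a), (b).** Let $n\ge2$. By (5), $\beta_n\le\beta_{n-1}$. Lemma 6 therefore gives

$$
B_n\text{ attained}\quad\Longrightarrow\quad\beta_{n+1}<2\beta_n-\beta_{n-1}\le0. \tag{15}
$$

In that case $B_{n+1}$ is attained as well, by (13).

Define $\ell_*(h)$ to be the least $n\ge2$ for which $B_n(h)$ is attained, or $\infty$ if there is none. Part (a) follows, with the energy formula given by (13). Part (b) follows from Theorem IM. ∎

## 7. The periodic problem and small fields

For $L>0$ and $|h|<1$, let $\Pi_L(h)$ be the minimum of

$$
E^{\rm per}_h(u)=\frac12\int_{-L}^L\big(\theta'^2+(u-h)^2\big)\,dx+\frac1{4\pi}\int_{-L}^L\int_{\mathbb R}\frac{(u(x)-u(y))^2}{(x-y)^2}\,dy\,dx
$$

over $2L$-periodic functions $u:\mathbb R\to[-1,1]$ with $\theta=\arccos u\in H^1_{\rm loc}$, $u(0)=1$ and $u(L)=-1$. The minimum exists by the direct method. The last term is half the least Dirichlet integral, per period, of a periodic extension of $u$ to $\mathbb H$.

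**Proposition 15.** *For $h\in[0,1)$, we have $\ell_*(h)<\infty$ if and only if $\Pi_L(h)<S_1(h)+B_1(h)$ for some $L$.*

*Proof.* Suppose that $\Pi_L\ge S_1+B_1$ for all $L$. Let $f$ be admissible for $B_n$, and cut its harmonic extension along the vertical lines through the marks. Even reflection turns each of the two outer pieces into an extension of a competitor for $B_1$. Repeated even reflection turns each of the $2n-2$ inner pieces into an extension of a periodic competitor, up to translation and the additive constant $h$. Hence

$$
E(f)\ge B_1+\frac12\sum_{j=1}^{2n-2}\Pi_{a_{j+1}-a_j}\ge nB_1+(n-1)S_1 .
$$

So $\beta_n=0$ for all $n$, and (15) gives $\ell_*=\infty$.

Conversely, let $u$ attain $\Pi_L<S_1+B_1$, and choose $z\in(0,L)$ with $u(z)=h$. The profile $f_n=(u-h)1_{[z,z+2nL]}$ is admissible for $B_n$, and

$$
E(f_n)\le n\Pi_L+\frac1{2\pi}\int_z^{z+2nL}f_n(x)^2\Big(\frac1{x-z}+\frac1{z+2nL-x}\Big)dx=n\Pi_L+O(\log n).
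$$

Here we used that $u$ is bounded and $\frac12$-Hölder continuous. So $\beta_n<0$ for large $n$, and (13) gives $\ell_*<\infty$. ∎

**Proof of Theorem 2(c).** Let $C_0$ be an upper bound for $S_1+B_1$ on $[0,\frac14]$. Suppose that $h\in[0,\frac14]$ and that $\Pi_L(h)<S_1(h)+B_1(h)$ for some $L$. We derive a contradiction when $h$ is small, independently of $L$.

We may take a periodic minimiser $u$ that is even and nonincreasing on $[0,L]$. Indeed, symmetric decreasing rearrangement on the circle preserves the constraints. It does not increase the local terms, by the Pólya–Szegő inequality for $\pi-\theta$. It does not increase the nonlocal term, by the Riesz inequality on the circle [BT], because the kernel

$$\sum_{k\in\mathbb Z}(x+2kL)^{-2}=\frac{(\pi/2L)^2}{\sin^2(\pi x/2L)}$$

decreases on $(0,L]$.

Write $f=u-h=\sum_{j\in\mathbb Z}(-1)^jp_j$, where

$$p_0=f_+1_{[-L,L]},\qquad p_1=(-f)_+1_{[0,2L]},\qquad p_{j+2}=p_j(\cdot-2L).$$

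Each $p_j$ is nonnegative, symmetric decreasing about $jL$, and supported in $((j-1)L,(j+1)L)$. The sets $\{p_j>0\}$ are disjoint intervals, ordered by $j$. Put $\mu_j=\int p_j$.

*Step 1: the masses $\mu_0$ and $\mu_1$ are comparable.* The function $\Pi_L$ is convex, by joint convexity of the energy. It is even, by the substitution $u\mapsto-u(\cdot+L)$. Using the same $u$ at a nearby field gives

$$\Pi_L(h+\tau)\le\Pi_L(h)+\tau(\mu_1-\mu_0)+L\tau^2 .$$

Therefore $\Pi_L$ is differentiable at $h$, and $\mu_1-\mu_0=\Pi_L'(h)\ge0$.

Apply $M_t$ and $M_{-t}$ to a minimiser for $\Pi_L(0)$, and average the two energies. The terms of first order in $t$ in (8) cancel. So there is an absolute constant $C_1>0$ such that

$$\Pi_L(t)\le(1+C_1t^2)\,\Pi_L(0)\qquad\text{for }|t|\le\tfrac12.$$

Also $\Pi_L(0)\le\Pi_L(h)\le C_0$. For $h>0$, convexity gives

$$
\mu_1-\mu_0\le\frac{\Pi_L(2h)-\Pi_L(h)}h\le4C_0C_1h .
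$$

For $h=0$, evenness gives $\mu_1=\mu_0$.

Since $|u'|\le|\theta'|$, we have $f(x)\ge\frac34-(2C_0|x|)^{1/2}$ on $[-L,L]$. As $f(L)<0$, this implies $L>1/(32C_0)$ and $\mu_0\ge1/(32C_0)$. Set

$$K=\min\Big\{\frac14,\ \frac1{256\,C_0^2C_1}\Big\}.$$

For $h\le K$, we obtain

$$
\mu_0\le\mu_1\le\tfrac32\mu_0. \tag{16}
$$

*Step 2: the total interaction is nonnegative.* Expanding the nonlocal term and using (1), periodicity and symmetry, we find

$$
\Pi_L(h)=E(p_0)+E(-p_1)+\frac1\pi\sum_{i=0}^1\int p_iV_i,\qquad
V_i(x)=\sum_{k\ge1}(-1)^{k+1}\int\frac{p_{i+k}(y)}{(y-x)^2}\,dy. \tag{17}
$$

Fix $i\in\{0,1\}$ and $x$ with $p_i(x)>0$. Put $r=(i+1)L-x\in(0,2L)$ and $r_l=r+2lL$ for $l\ge0$.

The centre of $p_{i+2l+1}$ is at distance $r_l$ from $x$. Jensen's inequality gives

$$\int\frac{p_{i+2l+1}(y)}{(y-x)^2}\,dy\ge\frac{\mu_{i+1}}{r_l^2}.$$

The function $p_{i+2l+2}$ is a superposition of indicators of intervals concentric with, and contained in, $[x+r_l,x+r_{l+1}]$. The average of a convex function over a centred interval increases with the length of the interval. Hence

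$$\int\frac{p_{i+2l+2}(y)}{(y-x)^2}\,dy\le\frac{\mu_i}{r_lr_{l+1}}.$$

By telescoping,

$$
\sum_{l\ge0}\frac1{r_lr_{l+1}}=\frac1{2Lr},\qquad
\sum_{l\ge0}\frac1{r_l^2}\ge\frac1{r^2}+\frac1{2L(r+2L)}\ge\frac32\cdot\frac1{2Lr}.
$$

The last inequality is $1/s+s/(1+s)\ge3/2$ for $s=r/2L\in(0,1)$. By (16), for both values of $i$,

$$V_i(x)\ge\frac{\frac32\mu_{i+1}-\mu_i}{2Lr}\ge0 .$$

The profiles $p_0$ and $-p_1$ are admissible for $S_1$ and $B_1$. So (17) gives $\Pi_L(h)\ge S_1(h)+B_1(h)$, a contradiction. By Proposition 15, $\ell_*(h)=\infty$ for all $h\in[0,K]$. ∎

## References

- **[BT]** A. Baernstein II and B. A. Taylor, *Spherical rearrangements, subharmonic functions, and ∗-functions in n-space*, Duke Math. J. 43 (1976), 245–268.
- **[CM]** M. Chermisi and C. B. Muratov, *One-dimensional Néel walls under applied external fields*, Nonlinearity 26 (2013), 2935–2950.
- **[FL]** R. L. Frank and E. Lenzmann, *Uniqueness of non-linear ground states for fractional Laplacians in ℝ*, Acta Math. 210 (2013), 261–318.
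- **[GLL]** A. Giuliani, J. L. Lebowitz and E. H. Lieb, *Periodic minimizers in 1D local mean field theory*, Comm. Math. Phys. 286 (2009), 163–177.
- **[IM16]** R. Ignat and R. Moser, *Interaction energy of domain walls in a nonlocal Ginzburg–Landau type model from micromagnetics*, Arch. Ration. Mech. Anal. 221 (2016), 419–485.
- **[IM17]** R. Ignat and R. Moser, *Néel walls with prescribed winding number and how a nonlocal term can change the energy landscape*, J. Differential Equations 263 (2017); arXiv:1608.06975.
- **[IM19]** R. Ignat and R. Moser, *Energy minimisers of prescribed winding number in an $\mathbb S^1$-valued nonlocal Allen–Cahn type model*, Adv. Math. 357 (2019); arXiv:1810.11427.
- **[IM20]** R. Ignat and R. Moser, *Separation of domain walls with nonlocal interaction and their renormalised energy by Γ-convergence in thin ferromagnetic films*, arXiv:2007.05327.
- **[LL]** E. H. Lieb and M. Loss, *Analysis*, 2nd ed., American Mathematical Society, 2001.
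- **[Me]** C. Melcher, *The logarithmic tail of Néel walls*, Arch. Ration. Mech. Anal. 168 (2003), 83–113.
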